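\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GU}{GU}

\title{Regular orbits of symmetric and alternating groups by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On which faithful irreducible $\F_p$-modules, for $p\leq n$, does a covering group of $S_n$ or $A_n$ have a regular orbit? Fawcett, O'Brien and Saxl answered this question by reducing to a finite list of modules and examining these by computer. We give a new proof of their theorem in which no orbit is computed by machine. Two elementary bounds on fixed spaces do most of the work, and the remaining modules are treated directly.
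\end{abstract}

\maketitle

\section{Introduction}

An orbit of a finite permutation group is \emph{regular} if its points have trivial stabilisers. For an irreducible group $G\leq\mathrm{GL}_d(p)$, a regular orbit on $V=\F_p^d$ exists exactly when the primitive affine group $V{:}G$ has a base of size $2$.

For almost quasisimple $G$ of order prime to $p$, the modules without regular orbits were studied by Goodwin \cite{Goo} and by K\"ohler and Pahlings \cite{KP}. In arbitrary characteristic, Hall, Liebeck and Seitz \cite{HLS} showed that the fully deleted permutation modules form the only infinite family of examples for $A_n$. Fawcett, O'Brien and Saxl \cite{FOS} then found all the examples with $p\leq n$ for the \emph{covering groups} of $S_n$ and $A_n$. These groups are $S_n$, $A_n$, $2.S_n^\pm$ and $2.A_n$, together with $3.A_n$ and $6.A_n$ for $n=6,7$. Transpositions lift to involutions in $2.S_n^+$ and to elements of order $4$ in $2.S_n^-$. We reprove the main theorem of \cite{FOS}, in which $H\circ\F_p^*$ is the group generated by $H$ and the scalars.

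\begin{thm}[Fawcett, O'Brien and Saxl]\label{main}
Let $n\geq5$, let $p\leq n$ be prime, and let $V$ be a faithful irreducible $\F_pH$-module of dimension $d$ for a covering group $H$ of $S_n$ or $A_n$. Suppose that $H\leq G\leq H\circ\F_p^*$.
\begin{itemize}
\item[(i)] Suppose that $V$ is the fully deleted permutation module, possibly tensored with $\sgn$. Then a regular $G$-orbit exists precisely when $G=A_n$ and $p=n-1$.
\item[(ii)] For every other $V$, a regular $G$-orbit exists precisely when $(n,p,G,d)$ is absent from Table~\ref{exceptions}.
\end{itemize}
\end{thm}

\begin{table}[ht]
\centering\small
\begin{tabular}[t]{llll}
\hline
$n$&$p$&$G$&$d$\\ \hline
5&2&$A_5$, $S_5$&4\\
&3&$A_5\times\F_3^*$, $S_5\times\F_3^*$&6\\
&&$2.A_5$, $2.S_5^\pm$&4\\
&5&$H=2.A_5$&2\\
&&$H=2.S_5^+$&4\\
&&$2.A_5\circ\F_5^*$, $2.S_5^-\circ\F_5^*$&4\\
6&2&$A_6$, $S_6$&4\\
&&$3.A_6$&6\\
&3&$H\in\{A_6,S_6\}$&6\\
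&&$2.A_6$, $2.S_6^\pm$&4\\
&5&$H\in\{A_6,S_6\}$ with $G\neq A_6$&5\\
&&$H=2.A_6$&4\\
&&$H=3.A_6$ with $G\neq H$&6\\
7&2&$A_7$&4\\
&&$S_7$&8, 14\\
&&$3.A_7$&12\\
&3&$2.A_7$, $2.S_7^\pm$&8\\
&5&$H=3.A_7$&6\\ \hline
\end{tabular}\quad
\begin{tabular}[t]{llll}
\hline
$n$&$p$&$G$&$d$\\ \hline
7&7&$H\in\{2.A_7,2.S_7^-\}$&4\\
&&$H=3.A_7$&6\\
8&2&$A_8$&4, 14\\
&&$S_8$&8, 14\\
&3&$2.A_8$, $2.S_8^-$&8\\
&5&$H=2.S_8^-$&8\\
&&$2.S_8^+\circ\F_5^*$&8\\
9&2&$A_9$&8, 20\\
&&$S_9$&16\\
&3&$2.A_9$, $2.S_9^-$&8\\
&5&$H=2.A_9$&8\\
10&2&$A_{10}$, $S_{10}$&16\\
&3&$2.A_{10}$, $2.S_{10}^-$&16\\
&5&$H=2.A_{10}$&8\\
11&3&$2.A_{11}$&16\\
12&2&$S_{12}$&32\\
&3&$2.A_{12}$&16\\ \hline
\end{tabular}
\medskip
\caption{The exceptions. An entry naming only $H$ applies to every $G$.}
\label{exceptions}
\end{table}

The only earlier proof that we know is that of \cite{FOS}, although Lee \cite{Lee} treats $A_5$, $A_6$ and $A_8$ again as groups of Lie type, also using a computer. The argument of \cite{FOS} counts fixed vectors, as in \cite{HLS}, and uses the generation theorem of Guralnick and Saxl \cite{GS}. For $n\geq7$ it shows that a module without a regular orbit has size at most about $(n!)^{n/2}$. It then uses M\"uller's classification of modules of dimension at most $n^3$ \cite{Mul}. Dozens of modules survive, with $n$ up to $20$ and $d$ up to $512$, and these are settled by machine.

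We also count fixed vectors, but we obtain much smaller bounds.
\begin{itemize}
\item A permutation of prime order moving $s$ points almost always has three conjugates that generate $A_{s+1}$ or $S_{s+1}$. Moreover, the codimension of the fixed space of $A_m$ is concave in $m$. For $S_n$ and $A_n$ with $n\geq11$, these two facts lower the bound to $n^{3(n-3)}$, outside the modules described by points and pairs.
\item In a faithful irreducible module for a double cover, no non-trivial element fixes more than half the dimension. This lowers the bound to $(2\cdot n!)^2$.
\end{itemize}
What survives can be done by hand. Most cases take a few lines. The longest arguments concern $A_9$ on $\F_2^{20}$, $S_{12}$ on $\F_2^{32}$ and $2.A_{10}$ on $\F_3^{16}$. We retain from \cite{HLS,FOS} the division of modules by James's classes $R_n(m)$ and the idea of using sparse asymmetric graphs, but we quote no result about regular orbits.

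Section~\ref{prelim} lists the facts about representations that we assume, and \S\ref{bounds} proves the two bounds. We treat $S_n$ and $A_n$ in \S\ref{sym} and their proper covers in \S\ref{covers}. Section~\ref{comp} describes the arithmetic that remains.

\section{Preliminaries}\label{prelim}

We keep the notation of Theorem~\ref{main} and write actions on the right. Put $Z=Z(G)$. Then $G/Z$ is $S_n$ or $A_n$, and $Z$ acts by scalars from the field $\mathrm{End}_G(V)$. We write $C_V(K)$ for the fixed space of $K$, and $A_m$ for the alternating group on $m$ of the $n$ points.

A permutation has \emph{type} $r^k$ if it is a product of $k$ disjoint $r$-cycles. For $r$ prime, these permutations generate
\begin{equation}\label{number}
\frac{n!}{(n-rk)!\,r^k\,k!\,(r-1)}
\end{equation}
subgroups of order $r$. Let $i(n)$ be the number of subgroups of prime order in $S_n$. Its values for $n=5,\dots,12$ are
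\[41,\quad151,\quad652,\quad2675,\quad10579,\quad59071,\quad711536,\quad6180307.\]

If a group has a regular orbit, then so do its subgroups. In the other direction, an invariant set with fewer than $|G|$ elements contains no regular orbit.

Let $D^\mu$ be the irreducible $\F_pS_n$-module labelled by a $p$-regular partition $\mu$ \cite{J78}. Following \cite{J83}, let $R_n(m)$ consist of the modules $D^\mu$ and $D^\mu\otimes\sgn$ with $\mu_1\geq n-m$. An irreducible $\F_pA_n$-module is either the restriction of some $D^\mu$ or one of two conjugate summands of it. We say that it lies in $R_n(m)$ if $D^\mu$ does.

For $n\leq12$, we read degrees, character values and fields of definition from the two Atlases \cite{Atlas,BAtlas}. We also use the following results.
\begin{itemize}
\item[(F1)] For $n\geq13$, an $S_n$-module in $R_n(4)\setminus R_n(2)$ has dimension at least $n(n-2)(n-7)/6$ \cite[Appendix, Table~1]{J83}.
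\item[(F2)] For $p=2$, the \emph{basic spin module} $D$ of $S_n$ has dimension $2^{\lfloor(n-1)/2\rfloor}$. Its Brauer character at an element of odd order with $\ell$ cycles, counting fixed points, is $\pm2^{(\ell-n)/2}\dim D$. A $3$-cycle fixes no non-zero vector \cite{Wal}. The constituents of $D$ on $A_n$ are also called basic spin.
\item[(F3)] In characteristic $2$, an irreducible $A_n$-module that is neither basic spin nor in $R_n(2)$ has dimension at least $144$ if $n=13,14$, and more than $250$ if $n\geq15$ \cite{HM}.
\item[(F4)] For $n\geq8$ and odd $p$, a faithful module for $2.A_n$ has dimension at least $2^{\lfloor(n-2-\kappa)/2\rfloor}$. Here $\kappa=1$ if $p\mid n$, and $\kappa=0$ otherwise \cite{KT}.
\end{itemize}

\section{Bounds for non-regular representations}\label{bounds}

Let $x\in G/Z$ have prime order. Let $\nu(x)$ be the least value of $\codim C_V(g)$ over the preimages $g\in G$ of $x$. Let $\sigma(x)$ be the proportion of non-zero vectors fixed by some preimage. The normaliser of $\langle x\rangle$ in $S_n$ contains an odd permutation, so both numbers depend only on the type of $x$. Put
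\[\Sigma=\sum_{\langle x\rangle}\sigma(x),\]
the sum being over the subgroups of prime order in $G/Z$. The first two lemmas are standard; compare \cite{HLS,LS}.

\begin{lemma}\label{count}
If $\Sigma<1$, then $G$ has a regular orbit on $V$. Moreover:
\begin{itemize}
\item[(i)] if $\nu(x)\geq ad$ with $a\leq\frac12$, then $\sigma(x)\leq|V|^{-a}+|V|^{a-1}\leq2|V|^{-a}$;
\item[(ii)] if $x$ has $j$ preimages of the same order as $x$, then $\sigma(x)\leq jp^{-\nu(x)}$. Here $j=1$ when the order of $x$ is prime to $|Z|$.
\end{itemize}
\end{lemma}

\begin{proof}
The stabiliser of a non-zero vector meets $Z$ trivially. This gives the first assertion and (ii). The fixed spaces of the preimages of $x$ are distinct eigenspaces of one operator, so their dimensions sum to at most $d$. Convexity gives (i).
\end{proof}

\begin{lemma}\label{average}
Let $K$ and $P$ be subgroups of a finite group $W$. For each $W$-class $\mathcal C$ of subgroups of prime order, let $k_{\mathcal C}$ and $p_{\mathcal C}$ count its members in $K$ and in $P$. If $\sum k_{\mathcal C}p_{\mathcal C}/|\mathcal C|<1$, then $K\cap P^w=1$ for some $w\in W$.
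\end{lemma}

\begin{proof}
The sum is the average over $w$ of the number of subgroups of prime order in $K\cap P^w$.
\end{proof}

To estimate $\nu$ we use the inequality
\begin{equation}\label{subadd}
\codim C_V(\langle g_1,\dots,g_j\rangle)\leq\sum_i\codim C_V(g_i).
\end{equation}
For example, $\nu(x)\geq d/j$ if $j$ elements of the type of $x$ generate a group containing $A_n$. We may take $j=2$ for a $5$-cycle or a $7$-cycle when $n\leq9$.

\begin{lemma}\label{generate}
Let $x\in S_n$ have prime order and move $s\geq4$ points.
\begin{itemize}
\item[(i)] Unless $x$ is a fixed-point-free involution, three conjugates of $x$ generate a group containing $A_m$, where $m=\min(s+1,n)$.
\item[(ii)] If $x$ is a fixed-point-free involution and $n\geq8$, then four conjugates generate a group containing $A_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=(1,\dots,r)(r+1,\dots,2r)\cdots$, and let $y$ be its conjugate by $(1,2,\dots,m)$. Then $\langle x,y\rangle$ is transitive on $\{1,\dots,m\}$.

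(i) Let $t=(1,m)$ if $s<n$, and $t=(1,2)$ otherwise. The group $K=\langle x,y,x^t\rangle$ contains the $3$-cycle $x^{-1}x^t$, with support $\{1,2,m\}$ or $\{1,2,3\}$ respectively. The $3$-cycles in $K$ generate the product of the alternating groups on the blocks of a $K$-invariant partition. Both $x$ and $y$ fix the block containing this support, so there is only one block.

(ii) For $n=8$, the conjugates of $x$ are the transvections of $A_8\cong\SL_4(2)$, and four of them generate it. For $n\geq10$, let $K$ be generated by the four conjugates $x$, $y$, $x(13)(24)$ and $x(16)(25)$. It contains double transpositions with supports $\{1,2,3,4\}$, $\{1,2,5,6\}$ and $\{2,3,5,n\}$.

If $K$ had blocks of size $2$, each support would be a union of blocks, yet the three meet in one point. Larger blocks are fixed by every double transposition, so one of them contains $1$, $3$ and $6$. That block is fixed by $xy$, whose orbits are the odd points and the even points, so it is everything. Thus $K$ is primitive. By Jordan's theorem, a primitive group of degree at least $9$ containing a double transposition contains $A_n$ \cite[\S3.3]{DM}.
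\end{proof}

\begin{lemma}\label{linear}
Let $H$ be $S_n$ or $A_n$ with $n\geq7$, and suppose that $C_V(A_{n-2})=0$. Then $G$ has a regular orbit provided that $|V|\geq b_n$, where
\[b_7=2^{30},\quad b_8=2^{39},\quad b_9=2^{48},\quad b_{10}=2^{64},\quad b_n=n^{3(n-3)}\ \ (n\geq11).\]
\end{lemma}

\begin{proof}
Put $f(m)=\codim C_V(A_m)$. For $m\geq3$, two copies of $A_m$ meeting in $A_{m-1}$ generate $A_{m+1}$, so
\[f(m+1)+f(m-1)\leq2f(m).\]
Also $f(5)\leq2f(3)$, whence $f(5)-f(4)\leq\frac12(f(5)-f(3))\leq\frac14f(5)$. Hence $f(m)/(m-1)$ is non-increasing for $m\geq5$. Since $f(n-2)=d$, we obtain $f(m)\geq d(m-1)/(n-3)$ for $5\leq m\leq n-2$.

Let $x$ move $s$ points. We claim that $\nu(x)\geq a(x)d$, where
\[
a(x)=\begin{cases}
1/(n-3)&\text{if }s\leq3,\\
1/4&\text{if $x$ is a fixed-point-free involution},\\
\min(s,n-3)/(3(n-3))&\text{otherwise.}
\end{cases}
\]
In the first case, $n-3$ conjugates generate a group containing $A_{n-2}$. The other two cases follow from Lemma~\ref{generate} and (\ref{subadd}). Scalars do not interfere, because $A_m$ is perfect for $m\geq5$.

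Put $X=b_n$. Since $i(n)X^{-2/3}<0.01$, Lemma~\ref{count}(i) reduces us to showing that $\sum X^{-a(x)}<0.99$. For $n=7,8,9,10$, this sum is bounded respectively by
\begin{align*}
&56X^{-1/4}+596X^{-1/3}<0.90,\\
&84X^{-1/5}+105X^{-1/4}+210X^{-4/15}+2276X^{-1/3}<0.94,\\
&120X^{-1/6}+378X^{-2/9}+756X^{-5/18}+9325X^{-1/3}<0.92,\\
&165X^{-1/7}+630X^{-4/21}+1512X^{-5/21}+945X^{-1/4}+55819X^{-2/7}<0.66.
\end{align*}

For $n\geq11$ we have $n!\leq n^{n-3}$. Transpositions contribute less than $1/(2n)$. There are at most $\sqrt{n!}$ fixed-point-free involutions, and they contribute at most $n^{-2}$. By (\ref{number}), any other type $r^k$ contributes at most $1/(r^kk!(r-1))$. These last terms total at most
\[\sum_{r\text{ prime}}\frac{e^{1/r}-1}{r-1}-\frac12<\frac12.\qedhere\]
\end{proof}

\begin{lemma}\label{spin}
Let $H$ be $2.S_n^\pm$ or $2.A_n$. Then $\nu(x)\geq d/2$ for all $x$. In particular, $G$ has a regular orbit if $p^{d/2}>2i(n)$.
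\end{lemma}

\begin{proof}
The central involution acts as $-1$, and it is the square of each lift to $H$ of a double transposition. Let $g$ be a preimage of $x$ that attains $\nu(x)$. We may assume that $C_V(g)\neq0$, so that $g$ and $x$ have the same order.

If $x=(12)(34)\cdots$ is an involution, then a lift of $(13)(24)$ conjugates $g$ to $-g$. If $x=(12)$, then a lift of $(34)$ does so. Thus $C_V(g)$ and $C_V(-g)$ have equal dimension, and they meet in $0$.

Let $x=(1,\dots,r)\cdots$ have odd order. Put $t=(13)$ if $r\geq5$, and $t=(34)$ if $r=3$. Then $\langle x,x^t\rangle$ contains a double transposition: either $x^{-1}x^t$ is one, or the group is $A_4$. Choose a preimage $g'$ of $x^t$ attaining $\nu(x)$. As $g$ and $g'$ have odd order, $\langle g,g'\rangle$ contains an element $\lambda h$ with $h^2=-1$ and $\lambda$ a scalar of odd order. Its square is a non-trivial scalar. Hence $C_V(\langle g,g'\rangle)=0$, and (\ref{subadd}) applies.
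\end{proof}

\section{Symmetric and alternating groups}\label{sym}

Throughout this section, $H$ is $S_n$ or $A_n$.

\begin{thm}\label{symthm}
Theorem~\ref{main} holds for $H=S_n$ and $H=A_n$.
\end{thm}

We apply Lemma~\ref{linear} in \S\ref{large}, leaving two modules to \S\ref{two}. The modules in $R_n(2)$ are treated in \S\ref{pairs} and \S\ref{points}, and \S\ref{symproof} assembles the proof.

\subsection{Modules not in $R_n(2)$}\label{large}

\begin{lemma}\label{reduce}
Suppose that $V\notin R_n(2)$ and that $V$ is not basic spin in characteristic $2$. Then $G$ has a regular orbit, except possibly when $(n,p,d)$ is one of
\[(6,2,16),\ (6,5,5),\ (7,2,20),\ (8,2,20),\ (8,5,13),\ (9,2,20),\ (9,2,40),\ (10,2,48).\]
\end{lemma}

\begin{proof}
If $A_{n-2}$ fixes a non-zero vector of $D^\mu$, then $D^\mu$ or $D^\mu\otimes\sgn$ is a quotient of the permutation module on ordered pairs, and so lies in $R_n(2)$. Hence $C_V(A_{n-2})=0$. By \cite{BAtlas}, the displayed list contains all our modules with $n\leq6$, and all those with $7\leq n\leq12$ and $|V|<b_n$. It remains to prove that $|V|\geq b_n$ for $n\geq13$.

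Let $\delta_n$ be the least dimension of an irreducible $S_n$-module outside $R_n(2)$. We use James's doubling argument \cite[Lemma~4]{J83}. An irreducible module outside $R_n(4)$ is reducible on $S_{n-2}$, since $(n-1,n)$ is not a scalar. By Frobenius reciprocity and the branching rule, this restriction has no irreducible submodule or quotient in $R_{n-2}(2)$. With (F1), this gives
\[\delta_n\geq\min\{2\delta_{n-2},\ n(n-2)(n-7)/6\}\qquad(n\geq13).\]

As $d\geq\delta_n/2$, it suffices to have $\delta_n\geq6(n-3)\log_pn$. For odd $p$ this follows by induction from $\delta_{12}\geq89$, together with $\delta_{11}\geq109$ for $p=3$ and $\delta_{11}\geq55$ for $p\geq5$. For $p=2$, the values $\delta_{11}=\delta_{12}=32$ give $\delta_{19},\delta_{20}\geq512$, and the inequality follows for $n\geq19$. For $p=2$ and $13\leq n\leq18$, (F3) gives $|V|\geq b_n$ directly.
\end{proof}

\begin{prop}\label{three}
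If $(n,p,d)$ is $(6,2,16)$, $(8,5,13)$ or $(10,2,48)$, then $G$ has a regular orbit.
\end{prop}

\begin{proof}
The first module is projective. It has $\nu=8$ on involutions and $\nu=12$ otherwise, so $\Sigma\leq151/2^8$.

The second has Brauer character $\pm3,1,\mp1,5,-2,1$ on the types $2,2^2,2^3,2^4,3,3^2$. Thus $\nu\geq4$ on the types $2$ and $2^4$, and $\nu\geq6$ otherwise. So $\Sigma\leq2(133/5^4+2542/5^6)<1$.

The third has Brauer character $6,0,3,-2,-2,-1$ on the types $3,3^2,3^3,5,5^2,7$, so $\nu\geq28$ there. Each involution inverts an element of order $3$, so it has $\nu\geq14$ by (\ref{subadd}). Hence $\Sigma\leq9495/2^{14}+49576/2^{28}<1$.
\end{proof}

\begin{prop}\label{basic}
If $p=2$, $n\geq13$ and $V$ is basic spin, then $G$ has a regular orbit.
\end{prop}

\begin{proof}
Unless $x$ is a fixed-point-free involution, $x^{-1}x^t$ is a $3$-cycle for some transposition $t$. Then $\nu(x)\geq d/2$ by (F2). For $n\geq17$ we have $d\geq2^{\lfloor(n-3)/2\rfloor}$, and Lemma~\ref{generate}(ii) gives
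\[\Sigma\leq n!\,2^{-d/2}+\sqrt{n!}\,2^{-d/4}<1.\]

Let $13\leq n\leq16$, so that $d\geq64$. By (F2), elements of prime order at least $5$ have $\nu\geq3d/5$, and those of type $7^2$ have $\nu\geq54$. A fixed-point-free involution inverts an element of type $7^2$, so it has $\nu\geq27$. By (\ref{number}), $S_{16}$ has fewer than $2^{21}$ such involutions, fewer than $2^{30}$ subgroups of order $2$ or $3$, and fewer than $2^{36}$ subgroups of larger prime order. Thus $\Sigma<2^{21-27}+2^{30-32}+2^{36-38}<1$.
\end{proof}

\subsection{Two modules in characteristic $2$}\label{two}

\begin{prop}\label{twenty}
Let $p=2$. The group $A_9$ has no regular orbit when $d=20$. Regular orbits exist for $(n,d)=(7,20)$, $(8,20)$ and $(9,40)$.
\end{prop}

\begin{proof}
Let $V$ be either irreducible $A_9$-module of dimension $20$. Its Brauer character is $-4,-1,2,0,-1,-1$ on the types $3,3^2,3^3,5,7,9$. On $A_8=\SL(W)$, where $W=\F_2^4$, we have $V\oplus\Lambda^3W\cong W\otimes\Lambda^2W$.

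For a finite group $S$, put
\[\theta(S)=\sum_E(-1)^r2^{r(r-1)/2},\]
where $E$ runs over the elementary abelian $2$-subgroups of $S$, including $1$, and $|E|=2^r$. Then $\theta(S)=1$ if $|S|$ is odd. By Quillen \cite[\S2]{Qui}, $\theta(S)=0$ if $O_2(S)\neq1$. We sum $\theta$ over the stabilisers $G_v$ in $G=A_9$.

\smallskip\noindent\emph{Step 1. The sum.} The non-trivial subgroups $E$ are as follows, labelled by their non-trivial orbit lengths.
\[
\begin{array}{cccc|cccc}
r&\text{orbits}&\text{number}&\dim C_V(E)&r&\text{orbits}&\text{number}&\dim C_V(E)\\ \hline
1&2,2&378&10&3&8&135+135&\geq8,\ \geq3\\
1&2,2,2,2&945&11&3&2,2,2,2&945&\geq3\\
2&2,2,2&1260&5&3&\text{other}&4725&\geq4\\
2&4,4&945+945&6,\ 8&4&4,4&315&2\\
2&\text{other}&8631&\leq6
\end{array}
\]
All are conjugate into $A_8$, and we verify the dimensions there.

A four-group with orbits $2,2,2$ acts freely on $W$, and hence on $V$. This gives the entries $5$ and $10$, and the bound for rank $3$ with orbits $2,2,2,2$.

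For a four-group with orbits $4,4$, we have $W=\Omega^{\pm1}\oplus\F_2$, each sign occurring equally often. Here $\Omega^j$ is a Heller translate of the trivial module, of dimension $2|j|+1$. Its fixed space has dimension $j$ if $j>0$, and $|j|+1$ otherwise. As $\Omega^i\otimes\Omega^j$ is $\Omega^{i+j}$ up to free summands, $V$ is the sum of $\Omega^{\pm1}$, $\Omega^{\pm2}$ and a free module of rank $3$. This gives the entries $6$, $8$ and $11$.

The groups with an orbit of length $8$ are the unipotent radicals of the stabilisers of points and hyperplanes of $W$. They act on $V$ with layers of dimensions $3,9,8$, in one order or the other. The layer of dimension $8$ is the Steinberg module of $\SL_3(2)$.

A group $U$ of rank $4$ is the unipotent radical of the stabiliser of a $2$-space. It acts with layers $2,8,8,2$. By Smith's theorem \cite{Smi}, $C_V(U)$ is irreducible for the Levi factor, so it is the bottom layer. The groups marked ``other'' lie in such a $U$. If $E$ has rank $3$, the next layer maps to the $6$-dimensional space $\mathrm{Hom}(E,C_V(U))$, so $\dim C_V(E)\geq2+2$.

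If $E$ has rank $2$, write $E=\langle1+a,1+b\rangle$ with $a$ of rank $2$ on $W$. The sum of the elements of $E$ acts on $W\otimes\Lambda^2W$ with leading term
\[y\otimes z\mapsto ya\otimes zb+yb\otimes za+y\otimes zab,\]
where $a$ and $b$ act on $\Lambda^2W$ as derivations. This map has rank $2$ on each of the top two layers, and the sum kills $\Lambda^3W$. So the sum has rank at least $4$ on $V$. As $1+a$ acts freely, $\dim C_V(E)\leq10-4$.

Summing $(-1)^r2^{r(r-1)/2}(|C_V(E)|-1)$ over $E$ now gives
\begin{equation}\label{euler}
\sum_{v\neq0}\theta(G_v)\leq1048575-2321109+2\cdot883323-8\cdot112860+64\cdot945=-348288.
\end{equation}

\smallskip\noindent\emph{Step 2. The negative terms.} Let $S=G_v$ with $v\neq0$. We use the fact that if an involution $t$ inverts an abelian group $A$ of odd order, then $t$ acts freely on $[V,A]$. Hence
\[\dim C_V(A\langle t\rangle)=\dim C_V(t)-\tfrac12\dim[V,A].\]

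Suppose that $S$ contains a $3$-cycle $c$. Two disjoint $3$-cycles have no common non-zero fixed vector. So $C_V(c)$ is an irreducible $4$-dimensional module for the complementary $A_6$, which is transitive on its non-zero vectors. Hence $N_S(\langle c\rangle)$ has order $144$, orbits of lengths $3$ and $6$, and a normal subgroup $S_4$. The $3$-cycles in $S$ generate some $A_m$ with $m\leq5$, and these orbit lengths force $m=3$. Thus $|S|=144$ and $\theta(S)=0$.

Suppose that $S$ is transitive of even order. It contains no $3$-cycle. By the list of transitive groups of degree $9$ \cite{BM}, it lies in $\mathrm{ASL}_2(3)$ or $\mathrm{P\Gamma L}_2(8)$, and it contains either $C_9$ or a regular $3^2$ with an inverting involution. Each non-trivial $2$-subgroup fixes exactly one point, and the point stabilisers have $O_2\neq1$. So $\theta(S)=-8$.

The fixed space of a $7$-cycle has dimension $2$ and lies in a Steinberg layer. It is therefore fixed by a group $2^3{:}7$, and it is also fixed by a dihedral group of order $14$. Together these generate a transitive group. So if $7$ divides $|S|$, then $S'=\SL_2(8)$. There are $4320\cdot3/36=360$ such vectors, each fixed by at least $28$ groups $C_9$. The $6720$ groups $C_9$ and the $840$ groups $3^2{:}2$ have fixed spaces of dimensions $2$ and $3$. Thus at most
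\[6720\cdot3-27\cdot360+840\cdot7=16320\]
vectors have a transitive stabiliser of even order.

Suppose that $S$ is intransitive and $\theta(S)<0$. An intransitive group of order $9$ without $3$-cycles has a fixed space of dimension $2$, and so does a transitive group $3^{1+2}_+$ containing it. Hence neither $9$ nor $7$ divides $|S|$. As $O_2(S)=1$ and $S$ has no element of order $15$, the generalised Fitting subgroup of $S$ is $C_3$, $C_5$ or $A_5$. In the last two cases $\theta(S)\geq-4$, and at most $756\cdot15=11340$ non-zero vectors are fixed by $5$-cycles. In the first case $S\cong S_3$ and $\theta(S)=-2$.

\smallskip\noindent\emph{Step 3. Stabilisers isomorphic to $S_3$.} The groups $S_3$ containing the type $3^2$ form two classes of size $5040$, with fixed spaces of dimensions $3$ and $4$. Each has even index in its normaliser, so at least three of its non-zero fixed vectors have larger stabilisers. These classes account for at most $5040(4+12)$ vectors.

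The groups $D\cong S_3$ containing the type $3^3$ form one class of size $10080$, with $\dim C_V(D)=5$. Such a $D$ lies in two dihedral groups of order $18$ and one transitive $3^2{:}2$. Their fixed spaces have dimensions $2,2,3$. It also normalises three four-groups with orbits $2,2,2$, giving three groups $S_4$. In each of these, $V$ is projective for the subgroup $A_4$, whose fixed space therefore has dimension $(20+8\cdot2)/12=3$. So the fixed space of $S_4$ has dimension at least $2$.

Any two of these six overgroups generate either a transitive group containing a $3$-cycle or a double transposition, or a group containing an element of order $15$. By Step~2, their fixed spaces meet pairwise in $0$. So at most $31-7-5\cdot3=9$ vectors have stabiliser $D$. In all, at most $5040\cdot16+10080\cdot9=171360$ vectors have stabiliser isomorphic to $S_3$.

By (\ref{euler}), the number of vectors with trivial stabiliser is at most
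\[-348288+8\cdot16320+4\cdot11340+2\cdot171360=170352<|A_9|.\]
So $A_9$ has no regular orbit.

\smallskip
The $20$-dimensional modules for $S_7$ and $A_8$ are restrictions of $V$ to subgroups of $A_9$. For these, $\Sigma\leq315/2^9+1912/2^{14}<1$. The $40$-dimensional $S_9$-module is induced from $V$, so it has $\nu\geq18$, and $i(9)<2^{18}$.
\end{proof}

\begin{prop}\label{thirtytwo}
On the basic spin module $V=\F_2^{32}$, the group $S_{12}$ has no regular orbit, while $A_{12}$, $S_{11}$ and $A_{11}$ have one.
\end{prop}

\begin{proof}
Let $X$ be the symplectic space of even binary words of length $12$, taken modulo the all-one word. Its $75735$ Lagrangian subspaces correspond to the self-dual codes of length $12$. The module $V$ is the restriction of the spin module of $\Sp(X)$ \cite{GK}.

Write $X=u^\perp/\langle u\rangle$, where $u$ is a non-singular vector in a $12$-dimensional orthogonal space $N$ of plus type. Then $V$ is a half-spin module for $N$. The pure spinors $s_L\in V$ are indexed by one family of maximal singular subspaces $L$. The map $L\mapsto L\cap u^\perp$ identifies this family with the Lagrangians, and it preserves complementarity. The same holds over $\F_4$.

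We recall the standard model \cite{Che}. If $N=L\oplus M$, the spinors form $\Lambda M$, with $L$ acting by contraction and $M$ by multiplication. Here $s_L=1$ and $s_M$ spans $\Lambda^6M$. The pure spinors are the non-zero multiples of $\exp(\beta)\wedge m_1\wedge\dots\wedge m_k$, where $\beta\in\Lambda^2M$ and $m_i\in M$. The top-degree component of a pure spinor is decomposable.

\smallskip\noindent\emph{Step 1. Three invariant sets.} Following the pattern of Igusa's classification \cite{Igu}, define:
\begin{itemize}
\item $\mathcal A$, the set of vectors $s_L+s_M$ with $L$ and $M$ complementary;
\item $\mathcal B$, the set of traces to $\F_2$ of the vectors $\lambda s_L$, where $\lambda\in\F_4^*$ and $L\leq N\otimes\F_4$ is complementary to its Galois conjugate $M$;
\item $\mathcal C$, the set of vectors $\lambda s_L+\beta$, where $\lambda\in\F_2$ and $\beta\in\Lambda^2M$ is a non-degenerate alternating form on $L$.
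\end{itemize}
For given $L$, the last construction gives $2\cdot13888=27776$ vectors, independently of $M$.

Let $l\in L$ and $m\in M$. If $v\in\mathcal A\cup\mathcal B$, then $(l+m)v$ has components only in degrees $1$ and $5$, so it is pure just when exactly one of $l,m$ is non-zero. If $v\in\mathcal C$, then $(l+m)v$ has component $m\wedge\beta$ in degree $3$, so it is pure just when $m=0\neq l$. Hence the three sets are disjoint, and $v$ determines $\{L,M\}$ or $L$ respectively.

Call $\rho\in\Sp_{2m}(2)$ a \emph{Hermitian structure} if $\rho^2+\rho+1=0$. There are $|\Sp_{2m}(2)|/|\GU_m(2)|$ of these, namely
\[2,\quad40,\quad2240,\quad609280,\quad604405760\qquad(m=1,\dots,5).\]
Taking eigenspaces matches the pairs $\{L,M\}$ used for $\mathcal B$ with the set $\mathcal R$ of subgroups $\langle\rho\rangle\leq\Sp(X)$. Each pair gives three vectors. The number of vectors outside $\mathcal A\cup\mathcal B\cup\mathcal C$ is therefore
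\[2^{32}-75735\cdot2^{14}-3\cdot302202880-75735\cdot27776=43901056<12!.\]

\smallskip\noindent\emph{Step 2. The sets $\mathcal A$ and $\mathcal C$.} By Pless \cite{Ple}, there are three self-dual codes $C_1,C_2,C_3$ of length $12$ up to equivalence. Their groups have orders $46080$, $10752$ and $23040$. Modulo the all-one word, their numbers of words of weights $2,4,6$ are $(6,15,10)$, $(2,15,14)$ and $(0,15,16)$.

Let $n_{ij}$ of the $2^{15}$ Lagrangian complements of $C_i$ be equivalent to $C_j$. A regular orbit on pairs of kinds $i,j$ requires $n_{ij}\geq|\Aut C_i|$, and twice this if $i=j$. So it requires $n_{22}\geq21504$ or $n_{32}\geq23040$.

A word outside $C_i$ lies in $2^{10}$ complements, and an isotropic $2$-space meeting $C_i$ trivially lies in $2^6$. Count the words of weight $2$ in the complements, and then the disjoint pairs of such words:
\begin{align*}
6n_{21}+2n_{22}&=2^{10}\cdot64,&15n_{21}+n_{22}&=2^6(1485-89-44),\\
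6n_{31}+2n_{32}&=2^{10}\cdot66,&15n_{31}+n_{32}&=2^6(1485-45).
\end{align*}
The subtracted terms count the pairs with a member, or with their sum, in $C_i$. Thus $n_{22}=19328$ and $n_{32}=19200$, and $\mathcal A$ contains no regular orbit.

A regular orbit in $\mathcal C$ would give a regular orbit of $\Aut C_i$ on the $27776$ vectors attached to $C_i$. The form $\beta$ restricts to a form of rank $4$ on $L\cap u^\perp$, and each such form comes from $32$ vectors. Each possible radical therefore comes from $28\cdot32=896$ vectors. Sorting by the weight of the radical gives invariant sets of size at most $16\cdot896<23040$. This excludes $i=1,3$.

For $i=2$, let $a,b$ be the two words of weight $2$. At most $3\cdot896$ vectors have their radical in $\langle a,b\rangle$. For any other radical, $\beta(a,b)$ is $1$ for $16$ of the $28$ forms and $0$ for the rest. Sorting also by this value gives sets of size at most $15\cdot16\cdot32<10752$.

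\smallskip\noindent\emph{Step 3. The set $\mathcal B$.} Suppose that $v\in\mathcal B$ has trivial stabiliser. Then the stabiliser of the corresponding $\langle\rho\rangle$ has order at most $3$.

The quadratic forms $Q(y)=\mathrm{wt}(y)/2$ and $(y,y\rho)$ both have minus type and polarise to the form on $X$. So they differ by $(x,\cdot)$ for a unique $x$ with $Q(x)=0$. Either $x=0$, which happens for $1/496$ of $\mathcal R$, or $x$ has weight $4$ and $\ell=\langle x,x\rho\rangle$ is a totally singular line. By Witt's theorem, all flags $(x,\ell)$ arise equally often.

Of the $119$ totally singular lines on $x$, there are $35$ consisting of three disjoint $4$-sets and $84$ consisting of three $4$-sets that meet pairwise in two points. Now
\[\tfrac{35}{119}|\mathcal R|<12!/3,\qquad\tfrac{84}{119}|\mathcal R|<12!/2.\]
So $\ell$ is of the second kind, and the stabiliser of $\langle\rho\rangle$ has order $3$. This stabiliser centralises $\rho$, so it fixes the three $4$-sets and the six points in them. Hence it has type $3$ or $3^2$.

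For $k\leq3$, an element of type $3^k$ has centraliser $\GU_k(2)\times\Sp_{10-2k}(2)$ in $\Sp(X)$. The first factor contains $2$, $4$ or $26$ Hermitian structures for $k=1,2,3$. So the orbit of $\langle\rho\rangle$ has size at most $220\cdot2\cdot609280/2$ or $18480\cdot4\cdot2240/2$. Both numbers are less than $12!/3$, a contradiction. Thus $S_{12}$ has no regular orbit.

\smallskip\noindent\emph{Step 4. A small stabiliser.} Let $c$ be a $3$-cycle, and let $X'=C_X(c)$, on which the complementary $S_9$ acts. Since
\[84\cdot2\cdot2240+1120\cdot26\cdot2<609280,\]
some Hermitian structure $\rho'$ on $X'$ commutes with no element of $S_9$ of type $3$ or $3^3$. Let $\rho$ act as $c$ on $[X,c]$ and as $\rho'$ on $X'$. We claim that $C=C_{S_{12}}(\rho)$ is $\langle c\rangle$.

If $t\in C$ is an involution, then $y\mapsto(y,yt)$ is a $\rho$-invariant linear form, so it is zero. This forces $t$ to be fixed-point-free. Hence $C$ contains no $3$-cycle outside $\langle c\rangle$, and so $C\leq\langle c\rangle\times S_9$. A Hermitian structure commuting with an element of type $3^2$ commutes with both of its cycles. A $5$-cycle or $7$-cycle $g$ is self-centralising in $\Sp([X,g])$, so it does not lie in $C$. Thus $C\cap S_9=1$, as claimed.

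Take a vector $v$ belonging to $\langle\rho\rangle$. By (F2), $c$ moves $v$. So the stabiliser of $v$ is trivial or is generated by an involution $t$ inverting $\rho$. In the latter case $\dim[X,t]=5$, so $t$ has type $2^5$ and is odd. Hence the stabiliser meets $A_{12}$, and a suitable $S_{11}$, trivially.
\end{proof}

\subsection{Modules in $R_n(2)\setminus R_n(1)$}\label{pairs}

Here $\mu=(n-2,2)$, or $\mu=(n-2,1,1)$ with $p$ odd. These modules are absolutely irreducible on $A_n$ for $n\geq7$ \cite[Table~I]{KMT}, and irreducible over $\F_p$ for $n=5,6$ \cite{BAtlas}. A regular orbit of $S_n\times\F_p^*$ on $D^\mu$ therefore serves for every $G$, and also for $D^\mu\otimes\sgn$.

We view the Specht module $S^\mu$ as a space of matrices $(u_{ij})_{i\neq j}$ with zero row sums \cite{J78}. In the first case they are symmetric with $\sum_{i<j}u_{ij}=0$, and in the second they are skew. Then $D^\mu=S^\mu/R$, where $R$ consists of the elements of $S^\mu$ of the form $u_{ij}=a_i+a_j+b$, respectively $u_{ij}=a_i-a_j$. For odd $p$, we have $R=0$ unless $n\equiv1,2\pmod p$, respectively $p\mid n$.

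\begin{lemma}\label{graphs}
The group $S_n\times\F_p^*$ has a regular orbit on $D^\mu$ in each of the following cases:
\begin{itemize}
\item[(i)] $p$ is odd, $n\geq6$ and $R=0$;
\item[(ii)] $n\geq10$;
\item[(iii)] $p=3$ and $\mu=(7,1,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
A closed walk of even length defines an element $w\in S^\mu$. In the symmetric case, give its edges alternate signs. In the skew case, orient them along the walk. Let $\Gamma$ be the support of $w$, a graph on $n$ vertices.

For $n=6,7$, take the closed walk $4,6,1,3,5,2,4,6,5,1$. For $n=8$, insert $7,8$ after $3$. The vertices of valency $4$ are $1,5$, those of valency $3$ are $4,6$, and the only non-adjacent pair among these is $\{4,5\}$. Hence $\Aut\Gamma=1$.

For $n\geq9$, let $m$ be the largest odd integer not exceeding $n$, and take $1,2,\dots,m,1,3,6$. Then $\Gamma$ is an $m$-cycle with an inscribed triangle, and at most one isolated vertex. The three arcs have distinct lengths, so again $\Aut\Gamma=1$.

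It suffices to show that $u=wg-\lambda w\in R$, with $g\in S_n$ and $\lambda\in\F_p^*$, forces $u=0$. In case (i) this is clear. In the other cases suppose that $u\neq0$. Its support lies in $\Gamma\cup\Gamma g$ and has no vertex of valency $1$.

We claim that the support contains either $K_{a,n-a}$ with $2\leq a\leq n/2$, or $K_a\cup K_{n-a}$ with $0\leq a\leq n/2$. In the skew case, the support is complete multipartite and is not a star. For $p=2$, it is complete bipartite or the complement of such a graph. The claim follows in both cases. In the remaining case we may take $b=0$. Let $T=\{i:a_i=0\}$, so that $|T|\leq n-2$. If $|T|\geq2$, use the edges between $T$ and its complement. If $|T|\leq1$, divide the vertices into two sets so that opposite non-zero values of $a_i$ are separated.

For (ii), we show that $\Gamma$ contains fewer than half the edges of any such graph. The same then holds for $\Gamma g$, which is a contradiction. At most $2a+2$ edges of $\Gamma$ lie in $K_{a,n-a}$, and $2a+2<a(n-a)/2$. The graph $K_a\cup K_{n-a}$ has more than $2(m+3)$ edges if $n\geq12$ or $a\leq2$. Otherwise at least two edges of $\Gamma$ join its two parts, and at least four do if $(n,a)=(10,5)$. The proportion is then at most $12/25$, $10/21$ or $8/20$.

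For (iii), we have $\sum a_i=0$, so the three values of $a_i$ occur with multiplicities congruent modulo $3$. Either the support contains $K_{2,7}$ or $K_{3,6}$, and the inequality above applies, or it is $K_{4,4,1}$. This last graph has $24$ edges, so it would be the edge-disjoint union of $\Gamma$ and $\Gamma g$. But it has vertices of odd valency.
\end{proof}

\begin{prop}\label{pairprop}
Theorem~\ref{main} holds for $V\in R_n(2)\setminus R_n(1)$.
\end{prop}

\begin{proof}
When $n\equiv2\pmod p$, the module $D^{(n-2,2)}$ restricts to $D^{(n-3,2)}$. So existence for $(n,p,d)=(6,5,8)$, $(7,3,13)$, $(8,7,19)$ and $(9,2,26)$ follows from existence for $n+1$. For $(5,2,4)$, $(6,2,4)$ and $(8,2,14)$, we have $|V|<|A_n|$. By Lemma~\ref{graphs}, only the following triples remain.

\smallskip\noindent\emph{$(5,3,6)$ and $(6,3,6)$.} The groups $A_5\times\F_3^*$ and $A_6$ preserve a non-degenerate quadratic form on $V=\F_9^3$. Its level sets have at most $90$ elements, so neither group has a regular orbit. For $G=S_5$, we have $\nu=3$ on transpositions and $\nu=4$ otherwise, using projectivity for $3$-cycles. Thus $\Sigma\leq10/27+31/81<1$.

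\smallskip\noindent\emph{$(5,5,5)$.} Up to scalars, $S_5=\PGL_2(5)$ acts on binary quartics. Take a linear form times an irreducible cubic. An element preserving the three conjugate roots has order $1$ or $3$, and no element of order $3$ fixes a rational point. So the stabiliser is trivial.

\smallskip\noindent\emph{$(7,7,10)$.} The Brauer character is $\pm2$ on involutions and $1$ on elements of order $3$. So $\nu\geq4$ throughout, and $2i(7)<7^4$.

\smallskip\noindent\emph{$(9,7,19)$.} A $3$-cycle has Brauer character $4$, so its fixed space has codimension $10$. For each $x$, some commutator $x^{-1}x^t$ is a $3$-cycle. So $\nu\geq5$, and $\Sigma\leq i(9)(7^{-5}+7^{-14})<1$.

\smallskip\noindent\emph{$(7,5,8)$.} Here $S_7\leq W=U_3(5).2$, and $V$ consists of the self-adjoint operators of trace zero on the natural unitary space. Identify that space with $\F_{5^6}$, and let $v$ be multiplication by a non-zero element of $\F_{125}$ of trace zero. The stabiliser $P$ of $\langle v\rangle$ in $W$ lies in the torus normaliser $7{:}6$. The elements of order $3$ there induce Galois automorphisms, and so move $\langle v\rangle$. Thus $P\leq7{:}2$. The group $W$ has one class of $1050$ outer involutions and $6000$ subgroups of order $7$ \cite{Atlas}. As $7\cdot126/1050+120/6000<1$, Lemma~\ref{average} applies.

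\smallskip\noindent\emph{$(8,3,13)$.} For $A_8=\SL_4(2)$, the module consists of the $\F_3$-valued functions of sum zero on the $15$ projective points, modulo constants. Summing over planes gives an isomorphism $T$ to the corresponding module on planes. Odd permutations induce dualities. So by Schur's lemma, if an odd permutation sends $v$ to $\pm v$, then $v$ and $vT$ take their values with the same multiplicities.

Let $v$ be $1$ on $e_1,e_2,e_1+e_2,e_3,e_4$, be $-1$ on $e_1+e_3,\ e_2+e_3+e_4$, and be $0$ elsewhere. Its multiplicities are $5,2,8$, while those of $vT$ are $5,5,5$. An even permutation fixing $\langle v\rangle$ preserves each of the two listed sets, and only the identity does so.

\smallskip\noindent\emph{$(7,2,14)$.} Here $V$ consists of the graphs on seven vertices with even valencies and an even number of edges. The graphs with even valencies form the dual of the cut code, which has weight enumerator $1+7z^6+21z^{10}+35z^{12}$. By the MacWilliams identity, the numbers with $0,3,4,\dots,10$ edges are
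\[1,\ 35,\ 105,\ 252,\ 805,\ 1935,\ 3255,\ 4515,\ 5481,\]
and complementation gives the rest. So a regular $S_7$-orbit would consist of graphs with $10$ edges. The cycle $1,2,\dots,7$ with the triangle $1,3,5$ has $10$ edges, and its only non-trivial automorphism is $(15)(24)(67)$. It lies in a regular $A_7$-orbit. As $5481-2520<7!$, there is no regular $S_7$-orbit.
\end{proof}

\subsection{Modules in $R_n(1)$}\label{points}

\begin{prop}\label{natural}
Part \textup{(i)} of Theorem~\ref{main} holds.
\end{prop}

\begin{proof}
Represent a vector by an $n$-tuple with sum zero. If it has three equal entries, or two pairs of equal entries, then its stabiliser in $A_n$ is non-trivial. This covers all vectors when $p\leq n-2$.

When $p=n$, a tuple with exactly one equal pair has non-zero sum. A tuple with distinct entries is fixed modulo constants by a $p$-cycle.

When $p=n-1$, the remaining tuples are the rearrangements of $(0,0,1,\dots,p-1)$. They form a single regular $A_n$-orbit, which leaves no room for a regular orbit of a larger group.
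\end{proof}

\subsection{Proof of Theorem~\ref{symthm}}\label{symproof}

Propositions~\ref{pairprop} and~\ref{natural} cover $R_n(2)$. Basic spin modules in characteristic $2$ have $|V|<|G|$ for $n\leq10$, and Propositions~\ref{thirtytwo} and~\ref{basic} cover them for $n\geq11$. Among the triples left by Lemma~\ref{reduce}, the case $(6,5,5)$ follows from Proposition~\ref{natural} by an outer automorphism of $S_6$. The others are settled in Propositions~\ref{three} and~\ref{twenty}.\hfill$\Box$

\section{Covering groups}\label{covers}

\begin{thm}\label{coverthm}
Theorem~\ref{main} holds when $Z(H)\neq1$.
\end{thm}

We begin with the double covers, for which $p$ is odd.

\begin{lemma}\label{spinreduce}
Let $H$ be $2.S_n^\pm$ or $2.A_n$. Then $G$ has a regular orbit unless $V$ appears in Table~\ref{small}.
\end{lemma}

\begin{table}[ht]
\centering\small
\begin{tabular}{ll}
\hline
$H$&$(n,p,d)$\\ \hline
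$2.A_n$, $2.S_n^\pm$&$(5,3,4)$, $(5,5,4)$, $(6,3,4)$, $(7,3,8)$, $(7,5,8)$, $(8,5,8)$\\
$2.A_n$, $2.S_n^-$&$(7,7,4)$, $(8,3,8)$, $(8,7,8)$, $(9,3,8)$, $(10,3,16)$\\
$2.A_n$&$(5,5,2)$, $(6,5,4)$, $(9,5,8)$, $(9,7,8)$, $(10,5,8)$, $(11,3,16)$, $(12,3,16)$\\ \hline
\end{tabular}
\medskip
\caption{The modules left for the double covers}\label{small}
\end{table}

\begin{proof}
For $n\geq13$, (F4) gives $p^{d/2}>2\cdot n!$ unless $(n,p)=(13,3)$, in which case $d\geq32$. For $n\leq12$, we compare the degrees in \cite{BAtlas} with Lemma~\ref{spin}. Outside Table~\ref{small}, only the five cases displayed below remain.

We apply Lemma~\ref{count}(ii), with two observations. First, an involution of type $2^k$ lifts to involutions in $2.S_n^\pm$ just when $k\equiv0,\pm1\pmod4$, with matching signs. Second, if $x$ has order $r$ prime to $p|Z|$, then $\nu(x)$ is a multiple of the order of $p$ modulo $r$. In the first case below we also use the projectivity of $V$.
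\[
\begin{array}{lll}
(n,p,d)&H&\text{upper bound for }\Sigma\\ \hline
(5,3,6)&2.A_5,\ 2.S_5^+&2\cdot10/3^3+16/3^4\\
(7,3,12)&\text{any}&(2\cdot105+421)/3^6\\
(9,3,16)&2.S_9^+&(2\cdot981+3640)/3^8+4320/3^{12}\\
(11,5,16)&2.A_{11}&(2\cdot18315+312961)/5^8+9!/5^{10}\\
(13,3,\geq32)&\text{any}&2\cdot9\cdot10^6/3^{16}+7\cdot10^7/3^{18}
\end{array}
\]
In the last line, the second term accounts for the orders $11$ and $13$. Each bound is less than $1$.
\end{proof}

\begin{prop}\label{E8}
A regular orbit exists for $(n,p,d)=(7,5,8)$, $(8,7,8)$ and $(9,7,8)$. One also exists for $(8,5,8)$ if $H=2.A_8$ or $G=2.S_8^+$.
\end{prop}

\begin{proof}
The groups $2.A_9$ and $2.S_8^-$ act on the $E_8$ lattice $\Lambda$ in their $8$-dimensional spin representations \cite{Atlas}. So we may take $V=\Lambda/p\Lambda$. Then $G$ consists of similarities, and its isometries lie in a subgroup $K$ of $W=W(E_8)$. Here $K$ is $2.S_7^-$ or $2.A_8$ for $p=5$, and $2.S_8^-$ or $2.A_9$ for $p=7$. It suffices to find a non-singular vector with trivial stabiliser in $K$.

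Number the fundamental weights as in Bourbaki. Let $v=\omega_3$ for $p=5$, and $v=\omega_3+\omega_8$ for $p=7$. Their squared lengths are $14$ and $24$, and their inner products with the highest root are $4$ and $6$. So $v$ is non-singular modulo $p$, and $v/p$ lies in the fundamental alcove, off its affine wall. The stabiliser of $v+p\Lambda$ in $W$ is therefore the parabolic subgroup $P=S_7\times S_2$ or $S_6\times S_2$.

An element of prime order in $K$ has a fixed lattice of rank at most $4$, and of rank $0$ if the order is $5$. The elements of prime order in $P$ that can be conjugate into $K$ thus have Carter types $4A_1$, $2A_2$ or $A_6$. The corresponding $W$-classes of subgroups have sizes $113400$, $134400$ and $4147200$ \cite{Car}. Counting all the non-central subgroups of orders $2,3,7$ in $K$, we bound the sum in Lemma~\ref{average} by
\[\frac{105\cdot210}{113400}+\frac{140\cdot616}{134400}+\frac{120\cdot960}{4147200}<1\]
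for $p=5$, and by
\[\frac{15\cdot1890}{113400}+\frac{20\cdot2884}{134400}<1\]
for $p=7$.
\end{proof}

\begin{prop}\label{sixteen}
The group $2.A_{10}$ has no regular orbit on its faithful irreducible module $\F_3^{16}$.
\end{prop}

\begin{proof}
Let $N$ be the fully deleted permutation module of $A_{12}$ over $\F_3$. Scale its quadratic form so that the vectors $e_a-e_b$ square to $1$ in the Clifford algebra. Their even products form $2.A_{12}$.

Divide the twelve points into triples $T_1,\dots,T_4$. Let $y_i$ be the characteristic vector of $T_i$, and let $u_i=e_a-e_b$ for some distinct $a,b\in T_i$. The $y_i$ span a totally singular $3$-space $Y$, and the $u_i$ give an orthonormal basis of $Y^\perp/Y$. So $N$ has plus type, and it has a half-spin module $V$ over $\F_3$. On $2.A_{10}$, this is the unique faithful irreducible module of dimension $16$.

Let $V_j=Y^jV$, using Clifford multiplication. Then $\dim V_3=2$, and $V_2/V_3$ is a sum of three copies of one half-spin module for $Y^\perp/Y$. So one of $\pm u_1u_2u_3u_4$ acts trivially on $V_2/V_3$. The elements $1\pm u_iy_i$, which lift the $3$-cycles on $T_i$, also act trivially. Together these generate a group $3^4{:}2$ with orbits $T_i$.

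In this group, each $v\in V_2$ has a stabiliser of order at least $162/9=18$. The subgroup of this stabiliser fixing two given points has order at least $2$. Therefore no vector in any $2.A_{12}$-translate of $V_2$ lies in a regular orbit of $2.A_{10}$.

Every half-spinor in dimension $10$ is annihilated by a non-zero singular vector $x$. Indeed, over the algebraic closure, the non-zero orbits have representatives $1$ and $1+m_1\wedge m_2\wedge m_3\wedge m_4$ \cite[Proposition~2]{Igu}, and the annihilator of a rational spinor is rational. Up to sign and permutation, $x$ is $y_1$, $y_1+y_2$ or $y_1-y_2$, and $\ker x$ has dimension $8$. The first two kinds account for invariant sets of at most $220\cdot3^8$ and $462\cdot3^8$ vectors. Each number is less than $10!$.

Let $x=y_1-y_2$. Then $\ker x$ contains the $4$-space $y_1y_2V\leq V_2$. The quotient is a faithful $4$-dimensional module for the group $2.A_6\cong\SL_2(9)$ on $T_3\cup T_4$, which is therefore transitive on its non-zero vectors. The subspace $xy_3V\leq V_2$ has non-zero image in this quotient. So the translates of $V_2$ cover $\ker x$.
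\end{proof}

For the triple covers we use the following inequality. If a connected hypergraph has vertex set $I$ and edges $B$, then
\begin{equation}\label{connected}
|I|-\sum_B(|B|-1)\leq1.
\end{equation}
Each involution of $A_n$ lifts to a unique involution of $3.A_n$, and the lifts of two involutions generate a dihedral group that maps isomorphically to $A_n$.

\begin{prop}\label{triple}
Neither $2\times3.A_6$ on $\F_{25}^3$ nor $3.A_7$ on $\F_7^6$ has a regular orbit.
\end{prop}

\begin{proof}
In the first case, the negatives of the $45$ lifted involutions are reflections. Each fixes pointwise a projective line with $26$ points. As edges, take the sets of non-central involutions in the dihedral subgroups of $A_6$ of orders $6$, $8$ and $10$. There are $120$, $45$ and $36$ of these. Any two involutions lie in an edge, and the lines of an edge are concurrent. Apply (\ref{connected}) to the lines through each point, and sum. The number of points covered is at least
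\[45\cdot26-120\cdot2-45\cdot3-36\cdot4=651,\]
which is the whole projective plane.

In the second case, the character takes the values $2,0,1,2$ on elements of orders $2,3,5,6$ in the lifted dihedral groups. So involutions and four-groups have fixed spaces of dimensions $4$ and $3$. Dihedral groups of orders $6$, $10$ and $12$ have fixed spaces of dimension $2$. As edges, take the sets of involutions in the $140$ four-groups, in the $420$ groups $S_3$ containing the type $3^2$, and in the $126$ dihedral groups of order $10$.

For $v\neq0$, let $I$ be the set of involutions fixing $v$. Let $w(v)$ be the left side of (\ref{connected}), formed from the edges inside $I$. Any two members of $I$ lie in such an edge or commute with a third member. This is clear unless their product is a $3$-cycle. In that case, the group they generate lies in a dihedral group of order $12$ with the same fixed space. Hence $w(v)\leq1$, and $w(v)=0$ if $I$ is empty. Summing over the $19608$ projective points gives
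\[\sum w=105\cdot400-2\cdot140\cdot57-2\cdot420\cdot8-4\cdot126\cdot8=15288.\]

Each of the $63$ lifted subgroups isomorphic to $A_5$ has a fixed space of dimension $1$. The stabiliser of a vector spanning it is $A_5$ or $S_5$, because the extension does not split over $A_6$. For the $21$ natural subgroups, $w$ is $-19$ or $-39$. For the other $42$, it is $-39$. So at least $15288+21\cdot20+42\cdot40=17388$ points lie in fixed spaces of involutions, leaving at most $2220$.

A regular orbit spans either $2520$ points, or $1260$ points each negated by an involution. The first is now impossible. So is the second, since the $(-1)$-eigenspaces contain at most $105\cdot8$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coverthm}]
First let $H$ be a double cover. By Lemma~\ref{spinreduce}, we need only consider Table~\ref{small}. Its entries have $|V|<|H|$, apart from those settled by Proposition~\ref{E8} and the following.

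For $(10,3,16)$ and $(11,3,16)$, restriction to $2.A_{10}$ and Proposition~\ref{sixteen} show that there is no regular orbit.

For $(7,3,8)$, the group $2.A_7$ preserves a non-degenerate Hermitian form on $\F_9^4$. Its level sets have at most $2241<7!$ elements. For $p=5$ and $d=8$, the groups $2.S_8^-$ and $2.A_9$ preserve a non-degenerate quadratic form. Its level sets have at most $78625<2\cdot8!$ elements. This also covers $2.S_8^+\circ\F_5^*$, which contains $2.S_8^-$.

There remains $(5,5,4)$. The groups $2.A_5$ and $2.S_5^-$ have no non-central involutions, so $\Sigma\leq16/25$ for them. The group $2.A_5\circ\F_5^*$, of order $240$, acts on binary cubics and preserves the discriminant. The level sets have $120$ or $145$ elements. The group $2.S_5^+$ acts on $\F_{25}^2$ and induces $\PGL_2(5)$ on the projective line. Vectors over the six rational points are fixed by elements of order $5$. Every other point is fixed by a transposition, one of whose lifts has eigenvalue $1$ there. So $2.S_5^+$ has no regular orbit, and neither does $2.S_5^-\circ\F_5^*$, which contains it.

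Now let $H$ be $3.A_n$ or $6.A_n$, with $n=6$ or $7$. Three involutions generate $A_n$, so involutions have $\nu\geq d/3$. The Sylow $3$-subgroups of $H$ are extraspecial, so the three preimages of order $3$ of an element of order $3$ are conjugate. Hence $\nu\geq2d/3$ there. With $X=|V|$, we obtain
\[\Sigma\leq a(X^{-1/3}+X^{-2/3})+3bX^{-2/3}+cX^{-1/2},\]
where $(a,b,c)$ is $(45,40,36)$ for $n=6$ and $(105,175,246)$ for $n=7$. This is less than $1$ if $X\geq2^{18}$, respectively $X\geq7^9$. By \cite{BAtlas}, the following cases remain.
\begin{itemize}
\item For $3.A_6$ on $\F_4^3$ and $3.A_7$ on $\F_4^6$, we have $|V|<|H|$.
\item For $3.A_7$ on $\F_{25}^3$, the invariant Hermitian form has level sets of size at most $3150<|H|$.
\item For $3.A_7$ on $\F_7^6$, and for $3.A_6$ on $\F_{25}^3$ with $G\neq H$, Proposition~\ref{triple} applies.
\item For $G=3.A_6$ on $\F_{25}^3$, involutions have $\nu=4$. So $\Sigma\leq165/5^4+36/5^3<1$.
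\item For $6.A_7$ on $\F_7^6$, we have $G=H$, and there is no non-central involution. So $\Sigma\leq525/7^4+246/7^3<1$.
\end{itemize}
In every case the outcome agrees with Table~\ref{exceptions}.
\end{proof}

Theorems~\ref{symthm} and~\ref{coverthm} together prove Theorem~\ref{main}.

\section{Comments on computations}\label{comp}

No matrix representation was constructed and no orbit was enumerated by machine for this proof. The numerical work consists of counting permutations and small subgroups, evaluating fixed-space dimensions, and checking the displayed inequalities. It was done by hand.

Like \cite{FOS}, we rely on published character data, parts of which were first obtained by computer. We need the Atlas tables of the covering groups only for $n\leq12$, and (F3) only for $13\leq n\leq18$.

\begin{thebibliography}{99}
\bibitem{BM} G. Butler and J. McKay, The transitive groups of degree up to eleven, \emph{Comm. Algebra} 11 (1983), 863--911.
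\bibitem{Car} R. W. Carter, Conjugacy classes in the Weyl group, \emph{Compositio Math.} 25 (1972), 1--59.
\bibitem{Che} C. Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation groups}, Springer, 1996.
\bibitem{FOS} J. B. Fawcett, E. A. O'Brien and J. Saxl, Regular orbits of symmetric and alternating groups, \emph{J. Algebra} 458 (2016), 21--52; arXiv:1812.05880.
\bibitem{Goo} D. P. M. Goodwin, Regular orbits of linear groups with an application to the $k(GV)$-problem, 1 and 2, \emph{J. Algebra} 227 (2000), 395--473.
\bibitem{GK} R. Gow and A. Kleshchev, Connections between the representations of the symmetric group and the symplectic group in characteristic 2, \emph{J. Algebra} 221 (1999), 60--89.
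\bibitem{GS} R. M. Guralnick and J. Saxl, Generation of finite almost simple groups by conjugates, \emph{J. Algebra} 268 (2003), 519--571.
\bibitem{HLS} J. I. Hall, M. W. Liebeck and G. M. Seitz, Generators for finite simple groups, with applications to linear groups, \emph{Quart. J. Math. Oxford} 43 (1992), 441--458.
\bibitem{HM} G. Hiss and G. Malle, Low-dimensional representations of quasi-simple groups, \emph{LMS J. Comput. Math.} 4 (2001), 22--63; corrigenda, 5 (2002), 95--126.
\bibitem{Igu} J. Igusa, A classification of spinors up to dimension twelve, \emph{Amer. J. Math.} 92 (1970), 997--1028.
\bibitem{J78} G. D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.
\bibitem{J83} G. D. James, On the minimal dimensions of irreducible representations of symmetric groups, \emph{Math. Proc. Cambridge Philos. Soc.} 94 (1983), 417--424.
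\bibitem{BAtlas} C. Jansen, K. Lux, R. Parker and R. Wilson, \emph{An atlas of Brauer characters}, Oxford University Press, 1995.
\bibitem{KMT} A. Kleshchev, L. Morotti and P. H. Tiep, Irreducible restrictions of representations of symmetric and alternating groups in small characteristics, \emph{Adv. Math.} 369 (2020); arXiv:1903.09854.
\bibitem{KT} A. S. Kleshchev and P. H. Tiep, On restrictions of modular spin representations of symmetric and alternating groups, \emph{Trans. Amer. Math. Soc.} 356 (2004), 1971--1999.
\bibitem{KP} C. K\"ohler and H. Pahlings, Regular orbits and the $k(GV)$-problem, in \emph{Groups and computation III}, de Gruyter, 2001, 209--228.
\bibitem{Lee} M. Lee, Regular orbits of quasisimple linear groups I, arXiv:1911.05785.
\bibitem{LS} M. W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, \emph{J. Amer. Math. Soc.} 12 (1999), 497--520.
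\bibitem{Mul} J. M\"uller, On low-degree representations of the symmetric group, arXiv:1511.06989.
\bibitem{Ple} V. Pless, A classification of self-orthogonal codes over GF(2), \emph{Discrete Math.} 3 (1972), 209--246.
\bibitem{Qui} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.
\bibitem{Smi} S. D. Smith, Irreducible modules and parabolic subgroups, \emph{J. Algebra} 75 (1982), 286--289.
\bibitem{Wal} D. B. Wales, Some projective representations of $S_n$, \emph{J. Algebra} 61 (1979), 37--57.
\end{thebibliography}

\end{document}
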